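# Short proofs of the Wang–Yu–Rinaldo change point theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yu and Rinaldo proved that $\ell_0$-penalized least squares recovers the number of change points in a univariate mean, and locates a jump of size $\kappa_k$ within $O(\sigma^2\log n/\kappa_k^2)$, under a nearly minimal signal-to-noise condition. We give a half-page proof that compares the minimizer with two explicit competitors. We also give a short proof of their companion theorem on wild binary segmentation. Both arguments are deterministic. The only outside result used is Hoeffding's inequality, which bounds the noise.

## 1. Introduction

### Notation

Intervals are intervals of integers. For $x\in\mathbb R^n$, let $\bar x_I$ be the mean of $x$ over $I$, and define the norm
$$\|x\|_*=\max_I \sqrt{|I|}\,|\bar x_I|,$$
where $I$ ranges over the nonempty subintervals of $[1,n]$. A *jump* of $x$ is an index $t$ with $x_t\ne x_{t+1}$.

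We observe $Y=f+\varepsilon\in\mathbb R^n$, with $n\ge3$. The jumps of $f$ are $\eta_1<\dots<\eta_K$, and we set $\eta_0=0$ and $\eta_{K+1}=n$. Put
$$\kappa_k=|f_{\eta_k+1}-f_{\eta_k}|,\qquad \Delta_k=\min(\eta_k-\eta_{k-1},\ \eta_{k+1}-\eta_k).$$
Let $\kappa=\min_k\kappa_k$ and $0<\Delta\le\min_k\Delta_k$. Estimated change points are written $\hat\eta_1<\dots<\hat\eta_{\hat K}$.

The **$\ell_0$ estimator** returns the jumps of a minimizer $\hat u\in\mathbb R^n$ of
$$H(u)=\sum_{i=1}^n(Y_i-u_i)^2+\lambda\cdot\#\{\text{jumps of }u\}.$$
**Wild binary segmentation** (WBS), due to Fryzlewicz [5], takes $M$ intervals and a threshold $\tau$. It is recalled in Section 3.

### The theorems to be proved

Suppose that the $Y_i$ are independent, with means $f_i$ and sub-Gaussian norms at most $\sigma$. Suppose also that
$$\kappa\sqrt\Delta/\sigma\ \ge\ C_{\rm SNR}\sqrt{\log n} \tag{1}$$
for a sufficiently large constant $C_{\rm SNR}$. All of $K,\kappa,\Delta,\sigma$ may depend on $n$. Fix $c>3$. Say that an estimator *succeeds* if, for a suitable constant $C_\epsilon$,
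$$\hat K=K\quad\text{and}\quad|\hat\eta_k-\eta_k|\le C_\epsilon\,\sigma^2\log n/\kappa_k^2\quad\text{for all }k.$$

**Theorem A** ([11, Theorem 3]). *There is a constant $C_\lambda$ such that the $\ell_0$ estimator with $\lambda=C_\lambda\sigma^2\log n$ succeeds with probability at least $1-\mathrm e\,n^{2-c}$.*

**Theorem B** ([11, Theorem 4]). *Let $\Delta\ge2$ and $C_R>1$. Draw $M$ intervals independently, with endpoints uniform on $[1,n]$, subject to having length at most $C_R\Delta$. There are constants $c_{\tau,1},c_{\tau,2}>0$ such that, whenever $c_{\tau,1}\sigma\sqrt{\log n}<\tau<c_{\tau,2}\kappa\sqrt\Delta$, WBS succeeds with probability at least*
$$1-\mathrm e\,n^{2-c}-\frac n\Delta\exp\Big(-\frac{M\Delta^2}{16n^2}\Big).$$

The constants depend only on $c$ and, in Theorem B, on $C_R$. The condition $\Delta\ge 2$ is tacit in [11]. It cannot be dropped, since intervals with endpoints in $[1,n]$ can never return $\eta_1=1$.

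These statements are slightly stronger than the originals. Those assume continuous densities, have $\log^{1+\xi}n$ in (1), and have failure probability at least $\mathrm e\,n^{3-c}$. The lower bounds in [11, Lemmas 1–2] already have short proofs by Le Cam's method, and we do not revisit them.

### Previous proofs

For a fixed step function, consistency of least squares change point estimates goes back to Yao and Au [12]; see also Boysen et al. [2].

The proof of Theorem A in [11] takes eight lemmas (Lemmas 5–12). It classifies the fitted segments by whether they contain zero, one, two or more true jumps. It then studies adjacent segments, with subcases for the lengths and the signs of the jumps. The proof of Theorem B takes ten more lemmas (Lemmas 13–22). It imports Venkatraman's analysis of the noiseless CUSUM curve [8], and proves a crude localization rate before refining it.

I know of no shorter proof of either theorem at this strength. The closest later work is as follows.

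- Li, Wang and Rinaldo [7] retain the classification of fitted segments.
- Yu, Chatterjee and Xu [13] treat piecewise polynomials, but their penalty and signal condition carry an extra factor $K$.
- Verzelen et al. [9] obtain sharper rates, and exclude spurious jumps without any signal condition. They use a different, multiscale penalty and a finer analysis.
- Baranowski, Chen and Fryzlewicz [1] and Kovács et al. [6] avoid intervals containing several jumps by changing the selection rule of WBS. The analysis of greedy selection by Cho and Fryzlewicz [3] still relies on [8].

### What is new

The contribution is the two proofs. The rates are those of [11].

For Theorem A, one exchange argument replaces the case analysis. On each true segment, extend the fitted value closest to the truth over the whole segment. The resulting vector is pointwise at least as close to $f$ as $\hat u$ is, and it can be spliced into $\hat u$ without creating jumps at the seams. This gives $\hat K\le K$ for every signal.

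For Theorem B, we apply one concavity inequality directly to the observed CUSUM at its maximizer. The noiseless CUSUM curve and the preliminary rate are not needed.

Three ingredients are classical. The norm $\|\cdot\|_*$ is the multiresolution norm, as in Davies and Kovac [4]. Step 1 below is an a priori bound of the kind found in [2, Appendix A.3]. Concavity of the CUSUM weight also underlies Venkatraman's result that the noiseless CUSUM peaks at a jump.

## 2. Penalized least squares

**Theorem 1.** *Let $\lambda>0$ and $\|\varepsilon\|_*\le\sqrt\lambda/12$. Then every minimizer $\hat u$ of $H$ has at most $K$ jumps. If moreover $\kappa_k^2\Delta_k\ge18\lambda$ for every $k$, then*
$$\hat K=K\quad\text{and}\quad|\hat\eta_k-\eta_k|<9\lambda/\kappa_k^2\quad\text{for all }k.$$

**Proof.** *Step 1: $\hat u$ is close to $f$.* On an interval $I$, add to $\hat u$ the mean $z$ of $Y-\hat u$ over $I$. This lowers the sum of squares by $|I|z^2$ and creates at most two jumps, so $|I|z^2\le2\lambda$. Thus $\|Y-\hat u\|_*\le\sqrt{2\lambda}$, and
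$$\|\hat u-f\|_*\le\big(\sqrt2+\tfrac1{12}\big)\sqrt\lambda<\tfrac32\sqrt\lambda. \tag{2}$$

*Step 2: there are no extra jumps.* In each true segment $(\eta_k,\eta_{k+1}]$, $0\le k\le K$, choose an *anchor* $a_k$ at which $|\hat u-f|$ is smallest. Let $v$ equal $\hat u_{a_k}$ throughout that segment. Then $v$ jumps only where $f$ does, $v=\hat u$ at the anchors, and $|v-f|\le|\hat u-f|$ everywhere.

Let $P$ be an interval on which $\hat u$ and $f$ are both constant. On $P$, the differences $x=v-f$ and $y=\hat u-f$ are constants with $|x|\le|y|$. Replacing $\hat u$ by $v$ on $P$ increases the sum of squares by
$$|P|(x^2-y^2)+2|P|(y-x)\bar\varepsilon_P\ \le\ 4|P|\,|y|\,|\bar\varepsilon_P|\ \le\ 4\|\hat u-f\|_*\|\varepsilon\|_*\ <\ \lambda/2. \tag{3}$$

Consider the blocks $[1,a_0],[a_0,a_1],\dots,[a_K,n]$, and assign a jump $t$ to the unique block containing both $t$ and $t+1$. Each block has $r$ jumps of $f$ and $r+1$ anchors, where $r=1$ for the $K$ inner blocks and $r=0$ for the two outer ones.

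Suppose some block has $j>r$ jumps of $\hat u$, and replace $\hat u$ by $v$ on that block. Since $v=\hat u$ at the anchors, no other block is affected. The penalty therefore falls by at least $(j-r)\lambda\ge j\lambda/2$.

The jumps of $\hat u$ and $f$ cut the block into at most $j+r+1$ pieces, and nothing changes on the $r+1$ pieces that contain anchors. By (3), the sum of squares rises by less than $j\lambda/2$. This contradicts minimality. Summing over the blocks gives $\hat K\le K$.

*Step 3: every jump is found.* Let $d$ be the distance from $\eta_k$ to the nearest jump of $\hat u$, with $d=\infty$ if there is none. Let $m=\min(d,\Delta_k)$. If $m\ge1$, then $\hat u$ is constant on $(\eta_k-m,\eta_k+m]$. On one half of this interval, $\hat u-f$ is therefore a constant of absolute value at least $\kappa_k/2$. By (2),
$$m<9\lambda/\kappa_k^2\le\Delta_k/2,$$
and this is trivial if $m=0$. Hence $d=m$. The $K$ windows $|t-\eta_k|<\Delta_k/2$ are disjoint, and each contains a jump of $\hat u$ at the claimed distance. By Step 2 there are no other jumps. ∎

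## 3. Wild binary segmentation

For integers $s\le t\le e$ with $s<e$, put
$$S(t)=\sum_{i=s+1}^t\big(Y_i-\bar Y_{(s,e]}\big),\qquad w(t)=\sqrt{\frac{(t-s)(e-t)}{e-s}}.$$
Note that $\frac12\min(t-s,e-t)\le w(t)^2\le\min(t-s,e-t)$. For $s<t<e$, the CUSUM statistic is
$$\widetilde Y^{s,e}_t=w(t)\big(\bar Y_{(s,t]}-\bar Y_{(t,e]}\big)=S(t)/w(t).$$

Given a family of intervals $[\alpha,\beta]$, the call $\mathrm{WBS}(s,e)$ maximizes $|\widetilde Y_t^{s',e'}|$ over all intersections $[s',e']=[s,e]\cap[\alpha,\beta]$ and all $s'<t<e'$. If the maximum exceeds $\tau$, it outputs a maximizing point $b$ and calls $\mathrm{WBS}(s,b)$ and $\mathrm{WBS}(b+1,e)$. Otherwise it stops. The first call is $\mathrm{WBS}(0,n)$.

Say that $[\alpha,\beta]$ *isolates* $\eta_k$ if both $\eta_k-\alpha$ and $\beta-\eta_k$ lie in $[\Delta/8,\Delta/2]$.

**Theorem 2.** *Let $R\ge2$, $B=12R^{3/2}$ and $\gamma>0$. Suppose that $\|\varepsilon\|_*\le\gamma$ and $B^3\gamma\le\tau\le\kappa\sqrt\Delta/8$. Suppose that every interval in the family has $\beta-\alpha\le R\Delta$, and that every $\eta_k$ is isolated by one of them. Then WBS outputs exactly $K$ points, and*
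$$|\hat\eta_k-\eta_k|\le r_k:=\lfloor B^4\gamma^2/\kappa_k^2\rfloor\quad\text{for all }k.$$

In the next two lemmas, $b$ maximizes $|\widetilde Y^{s,e}_t|$ over $s<t<e$, the maximum is $A$, and $m=\min(b-s,e-b)$. Thus $|S|\le Aw$ on $[s,e]$, with equality at $b$.

**Lemma 3.** *For all integers $1\le p,q\le m$,*
$$\big|\bar Y_{(b-p,b]}-\bar Y_{(b,b+q]}\big|\ge\frac{A(p+q)}{12m^{3/2}}.$$

**Proof.** Replacing $Y$ by $-Y$ if necessary, assume $S(b)=Aw(b)$. For $|j|\le m$, let $x=1+j/(b-s)$ and $y=1-j/(e-b)$. Then $x,y\ge0$, $1\le x+y\le3$ and $x-y=j/w(b)^2$. Since $(\sqrt x+\sqrt y)^2\le 6$,
$$\frac{w(b+j)}{w(b)}=\sqrt{xy}=\frac{x+y}2-\frac{(x-y)^2}{2(\sqrt x+\sqrt y)^2}\le\frac{x+y}2-\frac{j^2}{12\,w(b)^4}.$$
Now $(x+y)/2-1$ is linear in $j$, and $w(b)^2\le m$. So, for some $\theta$ not depending on $j$,
$$S(b+j)-S(b)\le A\big(w(b+j)-w(b)\big)\le\theta j-\frac{Aj^2}{12m^{3/2}}.$$
Take $j=q$ and $j=-p$, divide by $q$ and $p$ respectively, and add. ∎

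**Lemma 4.** *If $\|\varepsilon\|_*\le\gamma$, $e-s\le R\Delta$ and $A>B^3\gamma$, then for some $k$,*
$$|b-\eta_k|\le r_k\quad\text{and}\quad 2r_k<\min(m,\Delta).$$

**Proof.** Let $h=\lceil m/R\rceil$. Since $R\ge2$ and $m\le R\Delta/2$,
$$2(h-1)<\min(m,\Delta). \tag{4}$$
Since $m\le Rh$, Lemma 3 gives
$$\big|\bar Y_{(b-p,b]}-\bar Y_{(b,b+q]}\big|\ge\frac{A(p+q)}{Bh^{3/2}}\qquad(1\le p,q\le h). \tag{5}$$

*There is a nearby jump.* Take $p=q=h$ in (5). The means of $f$ on the two halves of $(b-h,b+h]$ differ by at least $(2A/B-2\gamma)/\sqrt h>B^2\gamma/\sqrt h$. So $f$ has a jump $\eta_k$ with $d:=|b-\eta_k|\le h-1$. By (4) it is the only such jump, and therefore $\kappa_k>B^2\gamma/\sqrt h$. Thus $r_k\le h-1$, and (4) gives the second claim.

*Its size is bounded in terms of $A$.* By (4), $f$ is constant on each half of $(\eta_k-h,\eta_k+h]$, and the points $\eta_k$ and $\eta_k\pm h$ lie within $m$ of $b$. At these three points, $|S|\le A\sqrt{2m}\le A\sqrt{2Rh}$. Hence
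$$\kappa_kh-2\gamma\sqrt h\le|2S(\eta_k)-S(\eta_k-h)-S(\eta_k+h)|\le4A\sqrt{2Rh}.$$
Both $2\gamma$ and $4A\sqrt{2R}$ are at most $BA/4$, so
$$\kappa_k\sqrt h\le BA/2. \tag{6}$$

*It lies within $r_k$ of $b$.* We may assume $d\ge1$. Apply (5) with length $d$ on the side of $b$ that contains $\eta_k$, and length $h$ on the other side. The signal $f$ is constant on the union of these two intervals. So, using (6),
$$\frac{2\gamma}{\sqrt d}\ge\frac{A}{B\sqrt h}\ge\frac{2\kappa_k}{B^2}.$$
Since $d$ is an integer, $d\le r_k$. ∎

**Proof of Theorem 2.** Lemma 4 assigns to each output $b$ an index $k$ with $|b-\eta_k|\le r_k<\Delta/2$. It suffices to show that every index is assigned exactly once.

Suppose that $b$ and a later output $b'$ are both assigned to $k$. The interval that produced $b'$ has no earlier output in its interior. By Lemma 4, both of its endpoints are more than $2r_k$ from $b'$. This contradicts $|b-b'|\le2r_k$.

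Suppose that no output is assigned to $k$, and let $[\alpha,\beta]$ isolate $\eta_k$. Every output is more than $\Delta/2$ from $\eta_k$, so none lies in $[\alpha,\beta]$. The two bounds on $w^2$ give
$$|\widetilde Y^{\alpha,\beta}_{\eta_k}|\ge\kappa\sqrt\Delta/4-2\gamma\ge2\tau-2\gamma>\tau.$$
So every call with $[s,e]\supseteq[\alpha,\beta]$ makes a split, and one of its two shorter subcalls again contains $[\alpha,\beta]$. Starting from $[0,n]$, this gives an infinite chain of strictly shrinking intervals, which is impossible. ∎

## 4. Proofs of Theorems A and B

Hoeffding's inequality for sub-Gaussian variables [10, Proposition 5.10 and Remark 5.18] gives an absolute constant $C_0$ such that, for every interval $I$ and every $x>0$,
$$\mathbb P\big(\sqrt{|I|}\,|\bar\varepsilon_I|>x\big)\le \mathrm e\cdot\exp\big(-x^2/(C_0\sigma^2)\big).$$
Set $\gamma=\sigma\sqrt{cC_0\log n}$. There are at most $n^2$ intervals, so $\|\varepsilon\|_*\le\gamma$ with probability at least $1-\mathrm e\,n^{2-c}$.

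**Theorem A.** Take $C_\lambda=144cC_0$, so that $\gamma=\sqrt\lambda/12$. If $C_{\rm SNR}^2\ge18C_\lambda$, then (1) gives $\kappa^2\Delta\ge18\lambda$. Theorem 1 now gives success with $C_\epsilon=9C_\lambda$. ∎

**Theorem B.** There are at least $\Delta/4$ integers in $[\Delta/8,\Delta/2]$. Indeed, the count is $\lfloor\Delta/2\rfloor$ for $2\le\Delta\le8$, and at least $3\Delta/8-1$ for $\Delta\ge8$. A uniform pair of endpoints therefore isolates a given $\eta_k$ with probability at least $\Delta^2/(16n^2)$.

Isolating intervals have length at most $\Delta$. So this bound survives the length restriction, whether it is imposed by conditioning or by discarding long intervals. Since $K\le n/\Delta$, all jumps are isolated except with probability at most $(n/\Delta)\exp(-M\Delta^2/(16n^2))$.

Apply Theorem 2 with $R=\max(C_R,2)$. It gives success with $c_{\tau,1}=B^3\sqrt{cC_0}$, $c_{\tau,2}=1/8$ and $C_\epsilon=B^4cC_0$. ∎
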